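\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HL}{\mathrm{H}_{\mm}}
\newcommand{\Cech}{\mathcal{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimal complexes and the freeness criterion for fiber-full modules}
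\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a positively graded algebra of finite type over a Noetherian local ring $B$, and assume that $M$ is $B$-free.
Cid-Ruiz gave six equivalent conditions for the local cohomology of $M$ to be $B$-free, one of them being that $M$ is fiber-full.
We give a short proof of his theorem, including its duality and base change statements.
We attach to $M$ a minimal complex of free $B$-modules and show that each of the six conditions says that its differential is zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian local ring $(B,\bb)$ and a positively graded $B$-algebra $R$ of finite type, with irrelevant ideal $\mm=[R]_+$.
The theorem that we reprove connects two subjects.

\begin{enumerate}[(a)]
\item \emph{Lifting local cohomology classes to thickenings.}
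This property underlies the work of Koll\'ar and Kov\'acs \cite{KK} on relative dualizing complexes, of Dao, De Stefani and Ma \cite{DDM} on cohomologically full rings, and of Conca and Varbaro \cite{CV} on square-free Gr\"obner degenerations.
Extending a notion of Varbaro (see \cite{Yu}), Cid-Ruiz \cite{CR} calls a finitely generated graded $R$-module $M$ \emph{fiber-full over $B$} when it is $B$-free and all the maps $\HL^i(M/\bb^qM)\to\HL^i(M/\bb M)$ are onto.

\smallskip
\item \emph{Freeness of local cohomology over the base.}
Generic results of this kind are due, among others, to Hochster and Roberts \cite{HR}, to Smith \cite{Smith}, and to Chardin, Cid-Ruiz and Simis \cite{CCS}.
\end{enumerate}

Our purpose is to give a simple proof of the following result, which is \cite[Theorem A]{CR}.
For a graded module $N$, we write $N^*=\bigoplus_{\nu\in\ZZ}\Hom_B([N]_{-\nu},B)$.

\begin{headthm}[Cid-Ruiz; see Theorem \ref{thm_main}]\label{thmA}
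Write $R$ as a graded quotient of a positively graded polynomial ring $T=B[x_1,\ldots,x_r]$.
Put $\delta=\sum_{l}\deg(x_l)$, $B_q=B/\bb^q$ and $T_q=T/\bb^qT$, and let $\omega_{T_q}$ be the graded canonical module of $T_q$.
For a finitely generated graded $R$-module $M$ that is free over $B$, the conditions below are equivalent. Each is required for all $0\le i\le r$ and, where $q$ appears, for all $q\ge1$.
\begin{enumerate}[\rm (1)]
\item $\HL^i(M)$ is $B$-free.
\item $\Ext^i_T(M,T)$ is $B$-free.
\item $\HL^i(M/\bb^qM)$ is $B_q$-free.
\item $\Ext^i_{T_q}(M/\bb^qM,T_q)$ is $B_q$-free.
\item $\HL^i(M/\bb^qM)\to\HL^i(M/\bb M)$ is surjective.
\item $\Ext^i_{T_q}(M/\bb M,\omega_{T_q})\to\Ext^i_{T_q}(M/\bb^qM,\omega_{T_q})$ is injective.
\end{enumerate}
If they hold, then for every $i\in\ZZ$ and every $B$-algebra $C$ there are isomorphisms of graded $T$-modules
\begin{enumerate}[\rm (i)]
\item $\HL^i(M)\cong\Ext_T^{r-i}(M,T(-\delta))^*$,
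\item $\HL^i(M)\otimes_BC\xrightarrow{\cong}\HL^i(M\otimes_BC)$,
\item $\Ext^i_T(M,T)\otimes_BC\xrightarrow{\cong}\Ext^i_{T\otimes_BC}(M\otimes_BC,T\otimes_BC)$,
\end{enumerate}
the last two being the base change maps.
\end{headthm}

The only earlier proof of the full statement that we know is the one in \cite{CR}.
There, $(5)\Rightarrow(3)$ is an induction on the length of an Artinian base using the local flatness criterion \cite[Lemma 2.13, Proposition 2.14]{CR}. The related results in \cite{KK,Yu} rest on inductions of the same kind.
The implication $(3)\Rightarrow(1)$ needs a theorem on formal functions \cite[Proposition 2.12]{CR} and the flatness of an inverse limit.
The equivalence $(1)\Leftrightarrow(2)$ needs the exchange property for Ext and two spectral sequence arguments \cite[Lemma 2.10, Proposition 2.11]{CR}.

We replace all of these steps by one elementary lemma (Lemma \ref{lem_minimal}).
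The modules in (1)--(5) are computed by a bounded complex $P$ and its dual $P^*$.
The idea is to forget the $T$-module structure of $P$ and to make it minimal \emph{over $B$}, by discarding a contractible summand.
Let $\partial$ be the differential of what remains.
By Nakayama's lemma, (1) and (2) each say that $\partial=0$, while (3), (4) and (5) each say that $\partial\equiv0$ modulo every $\bb^q$.
By Krull's intersection theorem these are the same condition.
The isomorphisms (i)--(iii) are evident for a complex with zero differential.

The tools are not new, and our contribution is this way of applying them to Theorem \ref{thmA}.
The computation of local cohomology by $P^*$ comes from \cite[Lemma 3.4]{CCS} and \cite{CR}; we prove it again below.
The equivalence $(5)\Leftrightarrow(6)$ is textbook local duality, just as in \cite{CR}.
Splitting off a contractible summand is the usual construction of minimal complexes (cf.\ \cite[\S20.1]{Eis}).
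Studying base change through a complex of finite free modules is Grothendieck's method \cite[\S7]{EGA}, and Cid-Ruiz and Ramkumar \cite[\S2]{CRR} use bounded complexes to construct flattening stratifications for Ext and local cohomology.
For proper morphisms, deducing freeness from the lifting of cohomology classes goes back to \cite[\S7]{EGA} and \cite{DJ}.
A close relative in spirit is Tengan's elementary proof \cite{Ten} of Grothendieck's base change theorem.

Section \ref{sect_proof} contains the whole proof of Theorem \ref{thmA}.
Section \ref{sect_refine} records two refinements that come with it.

\section{A proof of the freeness criterion}\label{sect_proof}

We keep the following notation for the rest of the paper.

\begin{setup}\label{setup}
Let $B$, $T$, $\delta$, $B_q$, $T_q$ and $M$ be as in Theorem \ref{thmA}; in particular, $M$ is $B$-free.
We regard all $R$-modules as $T$-modules, which does not change their local cohomology, and we write $\mm$ also for $(x_1,\ldots,x_r)\subset T$.
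For a $B$-algebra $C$ and a module or complex $N$, we put $N_C=N\otimes_BC$.
\end{setup}

\begin{remark}\label{rem_basic}
We use three textbook facts.
\begin{enumerate}[(i)]
\item Let $\Cech: 0\to T\to\bigoplus_lT_{x_l}\to\cdots\to T_{x_1\cdots x_r}\to0$ be the \v{C}ech complex, so that $\HL^i(N)=\HH^i(\Cech\otimes_TN)$ for every $T$-module $N$.
Its only cohomology is
\[
W:=\HH^r(\Cech)=(x_1\cdots x_r)^{-1}B[x_1^{-1},\ldots,x_r^{-1}].
\]
Taking the coefficient of $(x_1\cdots x_r)^{-1}$ in a product identifies $W$ with $T(-\delta)^*$.

\item Tensoring with a bounded complex of flat modules preserves quasi-isomorphisms.
Also, a quasi-isomorphism between right-bounded complexes of flat modules remains one after tensoring with any module, since its cone is a flat resolution of zero.

\item Let $E_q$ be the injective hull of the residue field of $B_q$.
The ring $T_q$ is Cohen--Macaulay of dimension $r$, its degree zero part is Artinian local, and its graded maximal ideal is the radical of $\mm T_q$.
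So graded local duality \cite[Theorem 3.6.19]{BH} gives isomorphisms
\[
[\Ext^i_{T_q}(N,\omega_{T_q})]_\nu\;\cong\;\Hom_{B_q}\big([\HL^{r-i}(N)]_{-\nu},E_q\big),
\]
natural in the finitely generated graded $T_q$-module $N$.
This is needed only for condition (6).
\end{enumerate}
\end{remark}

\begin{definition}
Let $(A,\nn)$ be a Noetherian local ring, placed in degree zero.
A complex $(K,\partial)$ of graded $A$-modules is \emph{admissible} if it is bounded and each $[K^j]_\nu$ is free of finite rank.
It is \emph{minimal} if, in addition, $\partial K\subset\nn K$.
\end{definition}

The next lemma is the core of the proof. After reindexing, it applies equally to chain complexes.

\begin{lemma}\label{lem_minimal}
Let $(A,\nn)$ be a Noetherian local ring.
\begin{enumerate}[\rm (i)]
\item Every admissible complex $K$ is a direct sum $L\oplus D$ of complexes of graded $A$-modules, with $L$ minimal and $D$ contractible.
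\item For a minimal complex $(L,\partial)$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\partial=0$;
\item $\HH^j(L)$ is $A$-free for all $j$;
\item $\HH^j(L)\to\HH^j(L/\nn L)$ is surjective for all $j$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely generated projective $A$-modules are free, so $\HH^j(L)$ is free if and only if all its graded components are.
We may therefore work in one degree $\nu$ at a time, and assume that all terms have finite rank.

(i) If $K$ is not minimal, there are $e\in K^j$ and a linear form $\lambda:K^{j+1}\to A$ with $\lambda(\partial e)=1$.
Consider the contractible complex $0\to A\xrightarrow{1}A\to0$ in positions $j$ and $j+1$.
The pair $(e,\partial e)$ defines a chain map from it to $K$, and $(\lambda\partial,\lambda)$ is a chain map that is left inverse to it.
So this complex is a direct summand of $K$.
The complement has free terms and smaller total rank, and we conclude by induction.

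(ii) Clearly (a) implies (b) and (c).

(b) $\Rightarrow$ (a).
Otherwise, take the largest $j$ with $I:=\partial(L^j)\ne0$.
Then $L^{j+1}/I=\HH^{j+1}(L)$ is free, so $I$ is a direct summand of $L^{j+1}$.
As $I\subset\nn L^{j+1}$, we get $I=\nn I$, which contradicts Nakayama's lemma.

(c) $\Rightarrow$ (a).
By minimality, $\HH^j(L/\nn L)=L^j/\nn L^j$.
Hence surjectivity in position $j$ means that $L^j=\Ker(\partial^j)+\nn L^j$, and Nakayama's lemma gives $L^j=\Ker(\partial^j)$.
\end{proof}

We now construct the complex to which the lemma will be applied (cf.\ \cite[Lemma 3.4]{CCS}).

\begin{lemma}\label{lem_complex}
There is a complex $P:0\to P^0\to\cdots\to P^r\to0$ of finitely generated graded free $T$-modules with isomorphisms of graded $T_C$-modules
\[
\Ext^j_{T_C}(M_C,T_C(-\delta))\cong\HH^j(P\otimes_BC)
\qquad\text{and}\qquad
\HL^{r-j}(M_C)\cong\HH_j(P^*\otimes_BC)
\]
for all $j\in\ZZ$, natural in the $B$-algebra $C$.
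\end{lemma}

\begin{proof}
Let $F\to M$ be a minimal graded free resolution over $T$.
Its terms have finite rank and its matrices have entries in $\bb T+\mm$.
Since $M$ and the $F_j$ are $B$-flat, $F_C$ is a free $T_C$-resolution of $M_C$ for every $C$, by Remark \ref{rem_basic}(ii).
For $C=B/\bb$ it is a minimal resolution over a polynomial ring in $r$ variables over a field.
By Hilbert's syzygy theorem, $F_j$ therefore has rank zero for $j>r$.
Put $P=\Hom_T(F,T(-\delta))$.
The first isomorphism holds because $P\otimes_BC=\Hom_{T_C}(F_C,T_C(-\delta))$.

For the second, note that $\Cech$ and $F$ are bounded complexes of flat $T$-modules.
So $F\to M$ and $\Cech\to W[-r]$ induce quasi-isomorphisms
\[
\Cech\otimes_TM\;\longleftarrow\;\Cech\otimes_TF\;\longrightarrow\;W[-r]\otimes_TF,
\]
where $W\otimes_TF_j$ sits in cohomological position $r-j$.
All three are bounded complexes of flat $B$-modules, so both maps remain quasi-isomorphisms after applying $-\otimes_BC$.
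This gives $\HL^{r-j}(M_C)\cong\HH_j((W\otimes_TF)\otimes_BC)$, naturally in $C$.
Finally, $W=T(-\delta)^*$ and each $F_j$ is free of finite rank, so $w\otimes f\mapsto\big(\varphi\mapsto w(\varphi(f))\big)$ is an isomorphism $W\otimes_TF\cong P^*$ of complexes of graded $T$-modules.
\end{proof}

Each $[T]_\nu$ is $B$-free of finite rank, so $P$ is admissible over $B$.
By Lemma \ref{lem_minimal}(i) we may fix a decomposition
\[
P=L\oplus D
\]
into complexes of graded $B$-modules, with $(L,\partial)$ minimal and $D$ contractible.
The summands need not be $T$-submodules.
Theorem \ref{thmA} is contained in the following statement.

\begin{theorem}\label{thm_main}
In Setup \ref{setup}, each of the conditions {\rm(1)--(6)} of Theorem \ref{thmA} is equivalent to $\partial=0$.
If $\partial=0$, then the isomorphisms {\rm(i)--(iii)} of Theorem \ref{thmA} hold.
\end{theorem}

\begin{proof}
A contractible complex stays contractible when it is dualized or tensored.
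So Lemma \ref{lem_complex} yields isomorphisms of graded $C$-modules, natural in $C$,
\begin{equation}\label{eq_L}\tag{$\star$}
\Ext^j_{T_C}(M_C,T_C(-\delta))\cong\HH^j(L\otimes_BC),
\qquad
\HL^{r-j}(M_C)\cong\HH_j(L^*\otimes_BC).
\end{equation}
The complexes on the right vanish outside $0\le j\le r$, so the conditions of Theorem \ref{thmA} involve all of their (co)homology.
The matrices of $L^*$ are the transposes of those of $L$.
Thus $L$ and $L^*$ are minimal over $B$, and their reductions modulo $\bb^q$ are minimal over $B_q$.

\smallskip
\emph{Conditions {\rm(1)} and {\rm(2)}.}
By \eqref{eq_L}, these are condition (b) of Lemma \ref{lem_minimal} for $L^*$ and for $L$, respectively.
So each is equivalent to $\partial=0$.

\smallskip
\emph{Conditions {\rm(3)}, {\rm(4)} and {\rm(5)}.}
Fix $q$ and take $A=B_q$ in Lemma \ref{lem_minimal}.
By \eqref{eq_L}, condition (3) is (b) for $L^*\otimes_BB_q$, condition (4) is (b) for $L\otimes_BB_q$, and condition (5) is (c) for $L^*\otimes_BB_q$.
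So each holds for this $q$ if and only if all the matrix entries of $\partial$ lie in $\bb^q$.
Since $\bigcap_q\bb^q=0$ by Krull's intersection theorem, each holds for all $q$ if and only if $\partial=0$.

\smallskip
\emph{Condition {\rm(6)}.}
The functor $\Hom_{B_q}(-,E_q)$ is exact and faithful.
By Remark \ref{rem_basic}(iii), the map in (6) with index $i$ is therefore injective if and only if the map in (5) with index $r-i$ is surjective.

\smallskip
\emph{The isomorphisms.}
Suppose that $\partial=0$.
For any complex $K$ of graded $B$-modules, consider the evaluation and base change maps
\[
\HH_j(K^*)\to\HH^j(K)^*,\qquad
\HH_j(K^*)\otimes_BC\to\HH_j(K^*\otimes_BC),\qquad
\HH^j(K)\otimes_BC\to\HH^j(K\otimes_BC).
\]
For $K=L$ they are identity maps, and for $K=D$ their sources and targets are zero.
Being natural in $K$, they are bijective for $K=P=L\oplus D$.
For $K=P$ they are also $T$-linear, because $P$ is a complex of $T$-modules.
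By Lemma \ref{lem_complex}, the first two with $j=r-i$ are (i) and (ii), and the third with $j=i$ is (iii) twisted by $-\delta$.
\end{proof}

\section{Two refinements}\label{sect_refine}

The differential $\partial$ also carries information when it is not zero.
Let $\aaa\subset\bb$ be the ideal generated by its matrix entries in all degrees.
This ideal gives local equations for the flattening stratification of local cohomology constructed in \cite[\S2]{CRR}.

\begin{corollary}
Let $B\to C$ be a local homomorphism of Noetherian local rings.
Then $M_C$ is fiber-full over $C$ if and only if $\aaa C=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmA} over $C$, the module $M_C$ is fiber-full if and only if all the $\HL^i(M_C)$ are $C$-free.
The complex $L^*\otimes_BC$ is minimal over $C$.
By \eqref{eq_L} and Lemma \ref{lem_minimal}(ii), this freeness holds if and only if its differential vanishes, that is, $\aaa C=0$.
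\end{proof}

The proof also works for a single graded component of a single local cohomology module.
For results on a range of cohomological indices over a polynomial ring in one variable, see \cite{Yu}.

\begin{corollary}
Fix $i,\nu\in\ZZ$.
Suppose that $[\HL^j(M/\bb^qM)]_\nu\to[\HL^j(M/\bb M)]_\nu$ is surjective for $j\in\{i-1,i\}$ and all $q\ge1$.
Then $[\HL^i(M)]_\nu$ is $B$-free, and $[\HL^i(M)]_\nu\otimes_BC\cong[\HL^i(M_C)]_\nu$ for every $B$-algebra $C$.
\end{corollary}

\begin{proof}
Let $K$ be the minimal complex with $K^j=[(L^{r-j})^*]_\nu$.
By \eqref{eq_L}, we have $[\HL^j(M_C)]_\nu\cong\HH^j(K_C)$.
The proof of (c) $\Rightarrow$ (a) in Lemma \ref{lem_minimal} treats each position separately.
It shows that both maps in $K^{i-1}\to K^i\to K^{i+1}$ vanish modulo every $\bb^q$, and so they are zero.
Hence $\HH^i(K_C)=K^i\otimes_BC$ for every $C$.
\end{proof}

\end{document}
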